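\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Exponential Lower Bound for Integer-Weighted Shortest-Paths Preservers of DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein, Bodwin, and Wein asked whether the edges of every DAG can be given polynomially bounded integer weights without changing its shortest paths. Wang and Wein recently showed that weights of size $2^{\Omega(n)}$ can be necessary, even for 3-layered DAGs with 3 vertices in the middle layer. Their proof is a reduction from a problem about triples of topological orders.

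We give a direct proof of their theorem, in which the doubling step is the sum of three inequalities between two-edge paths. The same argument, with no changes, proves their extension of the theorem to any finite stretch.
\end{abstract}

\section{Introduction}

How large must edge weights be in order to describe the shortest paths of a graph? Bernstein, Bodwin, and Wein~\cite{BBW} made this question precise by asking for new weights under which every shortest path is also shortest, or nearly shortest, under the old ones. All weights in this note are positive reals.

\begin{definition}[Shortest-paths preserver~\cite{BBW}]
Let $G=(V,E,w)$ and $\alpha\ge1$. A reweighting $H=(V,E,w_H)$ is an \emph{$\alpha$-stretch shortest-paths preserver} of $G$ if, for all $u,v\in V$, each shortest $u$--$v$ path $P$ of $H$ has $w(P)\le\alpha\cdot\dist_G(u,v)$. When $\alpha=1$, we simply call $H$ a \emph{shortest-paths preserver}.
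\end{definition}

We are interested in preservers with integer weights. The only consequence of integrality that we need is the following one, isolated by Wang and Wein.

\begin{definition}[Gap-1~\cite{WW}]
A preserver $H$ is \emph{gap-1} if, for all $u,v\in V$, each $u$--$v$ path $Q$ that is not shortest in $H$ has $w_H(Q)\ge\dist_H(u,v)+1$.
\end{definition}

\subsection{Motivation}

Shortest-path algorithms are often faster on small integer weights, so it would be useful if every input could be converted to that form; see~\cite{BBW,WW} for examples. For general directed graphs, a short argument shows that this is impossible. Our aim is an equally short argument for DAGs.

\subsection{Known Results}

Bernstein, Bodwin, and Wein~\cite{BBW} constructed $n$-vertex directed and undirected graphs whose preservers all have \emph{aspect ratio} (largest weight divided by smallest) $2^{\Omega(n)}$. For DAGs they showed that aspect ratio $O(n)$ is always achievable with real weights. They left open whether polynomially bounded integer weights suffice for DAGs, with or without stretch.

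Wang and Wein~\cite{WW} settled both questions. A DAG is \emph{3-layered} if its vertices are partitioned into $V_1,V_2,V_3$ and each edge lies in $V_1\times V_2$ or $V_2\times V_3$. They found 3-layered DAGs with $|V_2|=3$ whose gap-1 preservers all have an edge of weight $2^{\Omega(n)}$ \cite[Theorem~1.5]{WW}, and they extended this to every stretch $\alpha>1$ \cite[Theorem~1.6]{WW}. They also showed that integer weights of size $O(n)$ suffice when $|V_2|=2$.

Their lower bound, which is the only previous proof we know of, has three parts. The first is a reduction from an auxiliary problem on three DAGs with topological orders satisfying $h_1+h_2=h_3$. The second constructs a hard instance of that problem, checks that it is feasible, and proves that its solutions grow exponentially. The third handles stretch by means of a new table of weights, verified case by case.

\subsection{Our Results}

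We reprove both lower bounds of Wang and Wein at once, in the following form.

\begin{theorem}[Exponential lower bound for 3-layered DAGs]\label{thm:main}
For every $\alpha\ge1$ and $n\ge7$, there is an $n$-vertex 3-layered DAG $G=(V_1\cup V_2\cup V_3,E,w)$ with $|V_2|=3$, all of whose $\alpha$-stretch gap-1 shortest-paths preservers $H$ have
\[
\max_{e\in E}w_H(e)>2^{n/6-3}.
\]
\end{theorem}

The case $\alpha=1$ gives their main theorem, and the case $\alpha>1$ gives its approximate version. The proof uses no auxiliary problem and no outside results. It also improves the constant in the exponent, since each doubling costs 6 vertices here and 11 in~\cite{WW}.

\subsection{Our Techniques}

We take the doubling pattern from the directed lower bound of~\cite{BBW}. That graph is a sequence of directed triangles with alternating orientations, and an edge of one triangle is forced, on average, to outweigh two edges of a neighboring triangle. Wang and Wein considered adapting it to DAGs and explained that the lack of cycles appears to destroy the required symmetry \cite[Section~1.4]{WW}.

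Our observation is that a DAG can simulate these triangles. We place all of them on the same three middle vertices, and represent a triangle edge from $a$ to $b$ by a \emph{sink} with in-neighbors $a$ and $b$. In place of the length of the edge we use the \emph{slack} of the sink: how much more it costs to reach it from a fixed root via $a$ than via $b$. A single \emph{source} then forces the slack of a new sink for $(a,c)$ to exceed the combined slacks of old sinks for $(a,b)$ and $(b,c)$.

Three ingredients come from~\cite{WW}: sinks of in-degree two, the fact that weight differences across three middle vertices add up, and the use of powers of a large base to defeat stretch. What is new is the addition gadget just described, and its use to run the recursion of~\cite{BBW} inside a DAG. Section~\ref{sec:proof} contains the whole proof.

\section{Lower Bound for Exact and Approximate Preservers}\label{sec:proof}

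\subsection{Construction}

Let $B:=2\alpha$ and $k:=\lfloor (n-7)/6\rfloor$. The index $j$ ranges over $\mathbb Z_3$, and sums involving $j$ are taken modulo 3. Since $3\nmid 2^r$, the residues $j$, $j+2^r$, $j+2^{r+1}$ are always distinct. The layers of $G$ are as follows (see Figure~\ref{fig:gadget}).

\begin{itemize}
\item $V_2$ consists of $z_0,z_1,z_2$.

\item $V_3$ consists of \emph{sinks} $t_{r,j}$ for $0\le r\le k$. The sink $t_{r,j}$ has a \emph{heavy} edge from $z_j$ of weight $B^{3r+1}$ and a \emph{light} edge from $z_{j+2^r}$ of weight $1$.

\item $V_1$ consists of a \emph{root} $o$ and \emph{sources} $s_{r,j}$ for $0\le r<k$. The root has an edge of weight 1 to each middle vertex. The source $s_{r,j}$ has edges to $z_j$, $z_{j+2^r}$, $z_{j+2^{r+1}}$ of weights $1$, $B^{3r+2}$, $B^{3r+3}$, respectively.
\end{itemize}

This gives $6k+7$ vertices. To reach exactly $n$, add at most five copies of the root, which play no further role.

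\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  vertex/.style={circle,draw,inner sep=1pt,minimum size=20pt},
  arc/.style={-{Stealth},semithick},
  heavy/.style={-{Stealth},line width=1.6pt},
  lab/.style={fill=white,inner sep=2pt,font=\small}]
\node[vertex] (s) at (-3.5,0) {$s$};
\node[vertex] (a) at (0,1.6) {$a$};
\node[vertex] (b) at (0,0) {$b$};
\node[vertex] (c) at (0,-1.6) {$c$};
\node[vertex] (t) at (3,0.7) {$t$};
\node[vertex] (tp) at (3,-0.7) {$t'$};
\node[vertex] (tpp) at (6.5,0) {$t''$};
\draw[arc] (s) -- node[lab] {$1$} (a);
\draw[arc] (s) -- node[lab] {$BM$} (b);
\draw[arc] (s) -- node[lab] {$B^2M$} (c);
\draw[heavy] (a) -- node[lab] {$M$} (t);
\draw[arc] (b) -- node[lab] {$1$} (t);
\draw[heavy] (b) -- node[lab] {$M$} (tp);
\draw[arc] (c) -- node[lab] {$1$} (tp);
\draw[heavy] (a) to[out=10,in=130] node[lab] {$B^3M$} (tpp);
\draw[arc] (c) to[out=-10,in=-130] node[lab] {$1$} (tpp);
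\end{tikzpicture}
\caption{The source $s=s_{r,j}$ and the three sinks of Lemma~\ref{lem:add}, with $M=B^{3r+1}$. Heavy edges are drawn thick.}
\label{fig:gadget}
\end{figure}

\subsection{Analysis}

Fix an $\alpha$-stretch gap-1 shortest-paths preserver $H$ of $G$. There are exactly two paths from any vertex of $V_1$ to any sink, and the largest weight on them decides which one $H$ must prefer.

\begin{lemma}\label{lem:forced}
Let $P$ and $Q$ be the two paths from a vertex of $V_1$ to a sink. If some edge of $Q$ has larger weight in $G$ than each edge of $P$, then $w_H(Q)\ge w_H(P)+1$.
\end{lemma}

\begin{proof}
Let $x$ be the weight of that edge. All weights in $G$ are integer powers of $B$, so $w(P)\le 2x/B$, and hence $\alpha\cdot w(P)\le x<w(Q)$. Thus $Q$ is not shortest in $H$. So $P$ is, and the gap-1 condition gives the claim.
\end{proof}

If a sink $t$ has its heavy edge from $a$ and its light edge from $b$, define its \emph{slack} as
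\[
\Delta(t):=w_H(o\to a\to t)-w_H(o\to b\to t).
\]

\begin{lemma}\label{lem:add}
For all $0\le r<k$ and all $j$, we have $\Delta(t_{r,j})+\Delta(t_{r,j+2^r})<\Delta(t_{r+1,j})$.
\end{lemma}

\begin{proof}
Call these three sinks $t,t',t''$, in order. Let $s:=s_{r,j}$, $(a,b,c):=(z_j,z_{j+2^r},z_{j+2^{r+1}})$, and $M:=B^{3r+1}$. The paths from $s$ to the three sinks, with their edge weights in $G$, are
\[
\begin{array}{ll@{\qquad\qquad}ll}
\multicolumn{2}{l}{P} & \multicolumn{2}{l}{Q}\\ \hline
s\to a\to t   & (1,\ M)    & s\to b\to t   & (BM,\ 1)\\
s\to b\to t'  & (BM,\ M)   & s\to c\to t'  & (B^2M,\ 1)\\
s\to c\to t'' & (B^2M,\ 1) & s\to a\to t'' & (1,\ B^3M).
\end{array}
\]
Lemma~\ref{lem:forced} applies to every row, so in $H$ the left column has smaller total length than the right column. Each column uses each of the three edges leaving $s$ exactly once. Replacing $s$ by $o$ therefore changes both totals by the same amount, and we obtain
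\begin{align*}
&w_H(o\to a\to t)+w_H(o\to b\to t')+w_H(o\to c\to t'')\\
&\qquad<w_H(o\to b\to t)+w_H(o\to c\to t')+w_H(o\to a\to t'').
\end{align*}
This rearranges to $\Delta(t)+\Delta(t')<\Delta(t'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two paths from $o$ to $t_{0,j}$ have edge weights $(1,1)$ and $(1,B)$ in $G$, so $\Delta(t_{0,j})\ge1$ by Lemma~\ref{lem:forced}. By Lemma~\ref{lem:add} and induction on $r$, we get $\Delta(t_{r,j})\ge2^r$ for all $r\le k$ and all $j$. Since weights are positive,
\[
w_H(o\to z_0\to t_{k,0})>\Delta(t_{k,0})\ge2^k.
\]
One of the two edges of this path has weight greater than $2^{k-1}\ge2^{n/6-3}$ in $H$.
\end{proof}

\end{document}
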